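\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Theorem \ref{main}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F_2}
\newcommand{\m}{\mathfrak m}
\newcommand{\tc}{\tilde c}
\newcommand{\tP}{\widetilde P}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\LG}{LG}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title{Compact Fiberings of Hermitian Symmetric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{transfer, compact fibering, Lagrangian Grassmannian, flag manifold}
\subjclass{Primary: 55R05; Secondary: 55R12, 57T15}

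\begin{abstract}
In 1981, Schultz took up the problem of deciding which compact homogeneous spaces are, up to homotopy, total spaces of nontrivial fibrations of connected finite complexes. We solve it for all generalized flag manifolds other than the quadrics. In particular, no such fibration exists for the Lagrangian Grassmannians $Sp(n)/U(n)$, for the two exceptional Hermitian symmetric spaces, or for the complex Grassmannians that are not projective spaces. Every nontrivial fibering of a spinor variety has a rational sphere as its base.
\end{abstract}

\maketitle

\section{Introduction}

A standard way to understand a manifold is to fiber it over a smaller one. For a homogeneous space $G/L$, every intermediate subgroup provides such a fibering. When $L$ is maximal there may still be others, as the bundles $\C P^{2m+1}\to\mathbb HP^m$ and $SO(2n+2)/U(n+1)\to S^{2n}$ show. One would like to know how often this happens.

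The question has a homotopy theoretic form. A \emph{compact fibering} of $M$ is a Hurewicz fibration $F\to E\to B$ with $E\simeq M$, in which $F$ and $B$ have the homotopy types of finite complexes. We always take $F$ to be connected. The fibering is \emph{trivial} if $F$ or $B$ is contractible, and $M$ is \emph{connectedwise prime} if all its compact fiberings are trivial.

The transfer of Becker and Gottlieb \cite{BG} made this notion accessible when $\chi(M)\neq0$. Casson and Gottlieb \cite{CG} used transfer methods to show that the projective spaces of even dimension over $\mathbb R$, $\C$ and $\mathbb H$, and the Cayley plane, are prime. Schultz \cite{Sch} then began a systematic study of homogeneous spaces. He treated Grassmannians of $2$-planes, and conjectured that $\Gr_k(\C^n)$ is connectedwise prime for $2\le k\le n-2$. Ferdinands \cite{Fer} confirmed this for certain Grassmannians of $3$-planes and $4$-planes. We know of no earlier treatment of the Lagrangian Grassmannians $\LG(n)=Sp(n)/U(n)$ with $n\ge3$, or of the exceptional Hermitian symmetric spaces
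\[
\mathrm{EIII}=E_6/Spin(10)\cdot S^1,\qquad \mathrm{EVII}=E_7/E_6\cdot S^1 .
\]

Our main result covers every irreducible compact Hermitian symmetric space that is neither a projective space nor a quadric.

\begin{mainthm}
\begin{itemize}
\item[a)] The spaces $\LG(n)$ for $n\ge3$, $\mathrm{EIII}$, $\mathrm{EVII}$, and $\Gr_k(\C^n)$ for $2\le k\le n-2$ are connectedwise prime.
\item[b)] For $n\ge3$, the base of any nontrivial compact fibering of $SO(2n+2)/U(n+1)$ has the rational cohomology of $S^{2n}$.
\end{itemize}
\end{mainthm}

In particular, no space in a) admits a submersion onto a manifold of smaller positive dimension. The theorem also decides which generalized flag manifolds, of any Lie type, are connectedwise prime (Corollary \ref{flags}). The one family that we leave aside is the quadrics.

The Lagrangian Grassmannians are the delicate case. After inverting $2$, the cohomology ring of $\LG(n)$ is that of $SO(2n+2)/U(n+1)$, which does fiber. So an argument at the prime $2$ is required. There the transfer gives no splitting, because $\chi(\LG(n))=2^n$.

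The proof therefore has two stages. Rationally, the transfer makes $H^*(M)$ a free module over $H^*(B)$. Omitting the last two relations of $H^*(M)$ turns this into a finite map between surfaces. We describe its critical locus by explicit polynomials of low degree, and their resultants bound the dimension of $B$. At the prime $2$ we use loop space homology to show that $F$ has only even homology. Loop spaces were used in a similar spirit by Browder \cite{Bro} for fiberings of spheres, and Hopf algebras of the kind that arise were studied by F\'elix, Halperin and Thomas \cite{FHT2}.

Section 2 collects the general properties of compact fiberings and reduces the main theorem to four propositions. The short Section 3 treats the exceptional spaces. Section 4 constructs the surfaces and their critical polynomials. These are applied to Grassmannians in Section 5, and to the rational type of $\LG(n)$ in Section 6. Section 7 contains the argument at the prime $2$.

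\section{Notation and Background}

Throughout, $M$ is an irreducible Hermitian symmetric space of compact type, and $F\to E\xrightarrow{p}B$ is a \emph{nontrivial} compact fibering of $M$. Thus $E$ is simply connected, its cohomology is torsion free and lies in even degrees, and $H^2(E;\Q)$ is spanned by a K\"ahler class.

We write $H$, $H_B$ and $H_F$ for the rational cohomology rings of $E$, $B$ and $F$. The \emph{weight} of a class is half of its degree.

\subsection{Consequences of the Transfer}

The first lemma is a standard combination of the transfer with rational homotopy theory.

\begin{lemma}\label{basic}
\begin{itemize}
\item[a)] $B$ is simply connected, and $\chi(F)\chi(B)=\chi(M)\ne0$.
\item[b)] For each of $B$ and $F$, the top degree of nonzero cohomology is positive and does not depend on the coefficient field.
\item[c)] $H_B$ and $H_F$ are evenly graded complete intersections. The ring $H$ is free over $H_B$, and $H_F=H\otimes_{H_B}\Q$.
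\end{itemize}
\end{lemma}

\begin{proof}
Part a) is clear. Note also that $\pi_1F$ is abelian, being a quotient of $\pi_2B$.

Over any field, the top degrees of $B$ and $F$ add up to $\dim M$, by the Serre spectral sequence. Each is at least its rational value, so each equals its rational value. An acyclic space with abelian fundamental group is contractible. This proves b).

The transfer \cite{BG} shows that $H_B\to H$ is injective. Hence $\pi_1F$ is finite. Since $F$ is nilpotent, it has the same rational cohomology as its universal cover. The image of $\pi_{*+1}B\to\pi_*F$ consists of Gottlieb elements, and the rational Gottlieb groups of a simply connected finite complex have finite total dimension \cite[Prop. 28.8]{FHT}. As $M$ is rationally elliptic, so are $B$ and $F$. By Halperin \cite{Hal}, the rational cohomology of an elliptic space with $\chi\ne0$ is an evenly graded complete intersection. The Serre spectral sequence therefore collapses, which gives c).
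\end{proof}

\subsection{Generators and Relations}

Choose a minimal presentation
\[
H_B=\Q[y_1,\dots,y_r]/(f_1,\dots,f_r),
\]
with $y_l$ of weight $d_l$ and $f_i$ of weight $e_i$, where $e_1\le\dots\le e_r$. Let $\delta$ be the top weight of $H_B$. Then
\[
\delta=\sum e_i-\sum d_l>0,\qquad \chi(B)=\prod e_i\Big/\prod d_l .
\]
Write $H=R/I$, where $R$ is a graded polynomial ring on $k$ variables with maximal ideal $\m$, and $I=(I_1,\dots,I_k)$. Lift $p^*y_l$ to $b_l\in R$.

\begin{lemma}\label{alg}
\begin{itemize}
\item[a)] Each $d_l$ is at least $2$ and is a proper divisor of some $e_i$.
\item[b)] The elements $f_i(b)$ are linearly independent in $I/\m I$.
\end{itemize}
\end{lemma}

\begin{proof}
If $d_l=1$, then $H_B$ contains the top power of the K\"ahler class, contrary to Lemma \ref{basic}(b) for $F$. The $f_i$ do not all vanish on the $y_l$-axis, so one of them contains a power $y_l^s$ with $s\ge2$. This proves a).

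For b), put $I'=I+(y-b)\subset R[y]$, so that $H=R[y]/I'$. Since $H$ is flat over $H_B$,
\[
(I'/(f))\otimes_{H_B}\Q=\ker(R\to H_F).
\]
This ideal has $k$ generators, because $H_F$ is a complete intersection. So $I'$ is generated by the $f_i(y)$ and $k$ further elements. As $I'$ has height $k+r$, these generators are minimal. Finally $f_i(y)\equiv f_i(b)$ modulo $(\m,y)I'$, because $f_i$ is decomposable.
\end{proof}

In all our presentations the variables have distinct weights, and the weights of $I_1,\dots,I_k$ strictly increase. We say that $I_j$ \emph{belongs to $B$} if its weight is one of the $e_i$. In that case Lemma \ref{alg}(b) lets us rescale $f_i$ so that
\begin{equation}\label{tri}
f_i(b)=I_j+\sum_{j'<j}a_{j'}I_{j'},\qquad a_{j'}\in\m .
\end{equation}
The $b_l$, together with the relations that do not belong to $B$, form a system of parameters of $R$ with quotient $H_F$. Comparing quadratic parts in \eqref{tri} gives the following.

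\begin{lemma}\label{quad}
Suppose $I\subset\m^2$. Any variable that occurs in the quadratic part of a relation belonging to $B$ is, up to a nonzero scalar, the linear part of some $b_l$. \qed
\end{lemma}

\subsection{The Main Theorem}

\begin{thm}\label{main}
\begin{itemize}
\item[a)] The spaces $\LG(n)$ for $n\ge3$, $\mathrm{EIII}$, $\mathrm{EVII}$, and $\Gr_k(\C^n)$ for $2\le k\le n-2$ are connectedwise prime.
\item[b)] For $n\ge3$, the base of any nontrivial compact fibering of $SO(2n+2)/U(n+1)$ has the rational cohomology of $S^{2n}$.
\end{itemize}
\end{thm}

\begin{proof}
The exceptional spaces are handled in Proposition \ref{exceptional}, and the Grassmannians in Proposition \ref{grass}. Proposition \ref{rational} proves b), and the same statement for $\LG(n)$. Proposition \ref{two} excludes the remaining possibility for $\LG(n)$.
\end{proof}

A generalized flag manifold is a quotient $G/L$ of positive dimension, where $G$ is compact, connected and semisimple and $L$ is the centralizer of a torus.

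\begin{cor}\label{flags}
A generalized flag manifold that is not a quadric is connectedwise prime if and only if it is $\C P^{2m}$ or one of the spaces in Theorem \ref{main}(a).
\end{cor}

\begin{proof}
If $L$ is not a maximal connected subgroup, an intermediate subgroup gives a nontrivial fibering. If it is maximal, then $G/L$ is an irreducible Hermitian symmetric space \cite{BdS}. The spinor varieties and the spaces $\C P^{2m+1}$, apart from the quadric $\C P^1$, fiber as in the introduction. The space $\C P^{2m}$ is prime by \cite{CG}. Theorem \ref{main} covers the rest.
\end{proof}

\section{The Exceptional Spaces}

For these two spaces, the lemmas of Section 2 can be applied directly to the known cohomology rings.

\begin{prop}\label{exceptional}
$\mathrm{EIII}$ and $\mathrm{EVII}$ are connectedwise prime.
\end{prop}

\begin{proof}
By Toda and Watanabe \cite{TW}, the ring $H$ of $\mathrm{EIII}$ has generators $t,u$ of weights $1,4$ and relations
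\[
I_1=t^9-3tu^2,\qquad I_2=u^3+15t^4u^2-9t^8u .
\]
Lemma \ref{alg}(a) gives $d_l\in\{2,3,4,6\}$. Every monomial of weight $9$ in the $b_l$ has a factor of weight $3$, so it is divisible by $t^3$. Hence $I_1$ does not belong to $B$. Thus $r=1$, and a proper power of $b_1$ is proportional to $I_2+\lambda t^3I_1$ for some $\lambda$. This forces $I_2+\lambda t^3I_1=(u+xt^4)^3$ with $x\in\Q$. The coefficient of $t^8u$ gives $3x^2=-9$, which is impossible.

By Watanabe \cite{Wat}, the ring $H$ of $\mathrm{EVII}$ has generators $t,u,v$ of weights $1,5,9$ and relations
\begin{gather*}
I_1=u^2-2tv,\qquad I_2=2uv-18t^5v+6t^9u-t^{14},\\
I_3=v^2+20t^4uv-18t^9v+2t^{13}u .
\end{gather*}
We apply Lemmas \ref{alg}(a) and \ref{quad}. The relation $I_1$ does not belong to $B$, since its quadratic part involves $t$. If $I_2$ belonged to $B$, some $d_l$ would be $5$, which divides neither $14$ nor $18$. So $r=1$ and $d_1=9$, and we may assume that $b_1=v+\cdots$ and $b_1^2\equiv I_3$ modulo $(I_1,I_2)$.

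Now set $t=1$. The ring $R/(I_1,I_2)$ becomes $\Q[u]/(u^3-9u^2+6u-1)$, with $v=u^2/2$. There the equation $4b_1^2=4I_3$ reads
\[
(u^2+xu+y)^2=399u^2-285u+49
\]
for some $x,y\in\Q$. The coefficients of $u$ and $1$ give $x(y-6)=-116$ and $y^2+2x=40$. Hence $y^3-6y^2-40y+8=0$, and this cubic has no rational root.
\end{proof}

\section{Critical Polynomials}

The purpose of this section is to obtain upper bounds for $\delta$. We treat the two infinite families together. Let $R=\Q[c_1,\dots,c_k]$, with $c_i$ of weight $i$, and put
\[
P(X)=X^k-c_1X^{k-1}+\dots+(-1)^kc_k .
\]
The standard presentations of $H$ are as follows.

\begin{itemize}
\item[(G)] For $\Gr_k(\C^n)$ we may assume $2\le k\le n/2$. Put $\varepsilon=1$, and let $Q$ be the quotient in the division of $X^n$ by $P$. The relations are defined by
\[
PQ=X^n+I_1X^{k-1}+\dots+I_k ,
\]
so $I_j$ has weight $n-k+j$.
\item[(L)] For $\LG(n)$ and $SO(2n+2)/U(n+1)$ with $n\geq3$, put $k=n$, $\varepsilon=2$ and $Q(X)=(-1)^nP(-X)$. The relations are defined by
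\[
PQ=X^{2n}-I_1X^{2n-2}+\dots+(-1)^nI_n ,
\]
so $I_j=c_j^2-2c_{j-1}c_{j+1}+2c_{j-2}c_{j+2}-\cdots$ has weight $2j$.
\end{itemize}

\subsection{A Finite Map of Surfaces}

Let $V_j\subset\C^k$ be the common zero set of $I_1,\dots,I_j$.

\begin{lemma}\label{smooth}
For $j<k$, the differentials $dI_1,\dots,dI_j$ are independent at every nonzero point of $V_j$.
\end{lemma}

\begin{proof}
This is the classical Vandermonde argument. Regard $PQ$ as a polynomial of degree $n$ in $X^\varepsilon$. Then $V_j$ is defined by the vanishing of the first $s=n-k+j$ power sums of its roots. In case (G) we treat the coefficients of $Q$ as additional variables, which the first $n-k$ equations eliminate.

At a nonzero solution the roots take more than $s$ distinct nonzero values. Otherwise their multiplicities would lie in the kernel of an invertible Vandermonde matrix. So the power sums have independent differentials as functions of the roots of $P$ and $Q$ in case (G), and of the roots of $P$ in case (L). By the chain rule, the same holds as functions of the coefficients.
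\end{proof}

\begin{lemma}\label{top}
The relations belonging to $B$ are $I_{k-r+1},\dots,I_k$.
\end{lemma}

\begin{proof}
Suppose $I_j$ belongs to $B$ and some later relation does not. Impose the equations $b=0$, and $I_l=0$ for those $l<j$ that do not belong to $B$. There are at most $k-1$ of them, so they have a nonzero solution. By \eqref{tri} it lies in $V_j$. All the differentials $d(f_i(b))$ vanish there, contrary to \eqref{tri} and Lemma \ref{smooth}.
\end{proof}

Put $A=R/(I_1,\dots,I_{k-2})$, the coordinate ring of the surface $S=V_{k-2}$. It is a graded complete intersection that is smooth away from the origin, so it is a normal domain. Over $A$ we have
\[
PQ=X^{\varepsilon n}-\alpha X^\varepsilon-\beta ,
\]
where $\alpha=\pm I_{k-1}$ and $\beta=\pm I_k$ are algebraically independent.

Let $A'\subset A$ be the image of $\Q[b,I_1,\dots,I_{k-r}]$. The ring $R$ is free over this polynomial ring, and $(I_1,\dots,I_{k-2})$ is generated by elements of it. Therefore $A$ is free over $A'$, and $A\otimes_{A'}\Q=H_F$. Note that $A'$ is zero in weight $1$.

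The weight $\varepsilon$ part of $A$ is spanned by $c_1^\varepsilon$. So by \eqref{tri}, the ring $A'$ contains $\alpha$ and an element
\[
w=\beta+(n-1)\ell\,c_1^\varepsilon\alpha,\qquad \ell\in\Q .
\]

Define a derivation of $A$ by
\[
D\varphi=\det\frac{\partial(I_1,\dots,I_{k-2},\alpha,\varphi)}{\partial(c_1,\dots,c_k)} .
\]
Then $D\alpha=0$. By Lemma \ref{smooth} and Euler's identity, $D$ vanishes only at the origin of $S$, and $Dw$ and $\alpha$ have no other common zero.

Let $J\in A'$ be the image of $\det(\partial f_i/\partial y_l)$. It has weight $\delta$. By \eqref{tri} and the chain rule, $J$ divides $Dw$. In particular, $(J,\alpha)$ is a regular sequence in $A$.

\subsection{Resultants}

Put
\[
y_0=-\frac{n\beta}{(n-1)\alpha},\qquad z_0=-\frac{nw}{(n-1)\alpha},\qquad \mu=n\ell c_1^\varepsilon .
\]
Then $y_0=z_0+\mu$, and $z_0$ lies in $A'[1/\alpha]$. Let $z$ be a variable of weight $\varepsilon$.

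\begin{defn}
A polynomial $G\in A[z]$ is \emph{critical} if $J$ divides $G(z_0)$ in $A[1/\alpha]$.
\end{defn}

Fix a homogeneous basis $\{u\}$ of $A$ over $A'$ that contains $1$. Writing $G=\sum_u g_uu$ with $g_u\in A'[z]$, we call the $g_u$ the \emph{components} of $G$. For monic $G$, put $\Res(G,G')=\prod_{G(\theta)=0}G'(\theta)$.

\begin{lemma}\label{res}
The components of a critical polynomial are critical. If $G$ and $G'$ are critical and $G$ is monic, then $J$ divides $\Res(G,G')$ in $A$.
\end{lemma}

\begin{proof}
The first statement holds because $J$ and $z_0$ lie in $A'[1/\alpha]$. For the second, the resultant lies in the ideal $(G,G')$. Substitute $z=z_0$, and use that $\alpha$ is not a zero divisor modulo $J$.
\end{proof}

Our critical polynomials all come from
\[
\tP=X^{\varepsilon-1}P+\ell c_1^{\varepsilon-1}(kP-XP').
\]

\begin{lemma}\label{key}
With $D$ acting on coefficients, we have
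\begin{equation}\label{identity}
\varepsilon(n-1)\alpha\,\big[(X^\varepsilon-y_0)\,DP+Dc_1\cdot\tP\big]=Dw\cdot(kP-XP').
\end{equation}
Moreover $Dc_1$ is a unit in $A[1/\alpha]/(Dw)$. Hence $X^\varepsilon-y_0$ divides $\tP$ over this ring.
\end{lemma}

\begin{proof}
Over the fraction field of $A$, the roots of $PQ$ are distinct and nonzero. At a root $x$ of $P$ we have
\[
Q(x)\,(DP)(x)=-D\beta,\qquad xP'(x)Q(x)=\varepsilon(n-1)\alpha(x^\varepsilon-y_0).
\]
So the two sides of
\[
\varepsilon(n-1)\alpha\,\big[(X^\varepsilon-y_0)DP+Dc_1\cdot X^{\varepsilon-1}P\big]=D\beta\cdot(kP-XP')
\]
agree at the $k$ roots of $P$. Both sides have degree less than $k$; in case (L) this uses $c_2=c_1^2/2$. Thus they are equal. Substituting $D\beta=Dw-\varepsilon(n-1)\ell\alpha c_1^{\varepsilon-1}Dc_1$ gives \eqref{identity}.

If $Dw$ and $Dc_1$ both vanished at a point with $\alpha\ne0$, then \eqref{identity} would give $DP=0$ there. But $D$ vanishes only at the origin.
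\end{proof}

\section{Grassmannians}

In this section we are in case (G). Write $p_i=(-1)^ic_i$, so that $\tP=\sum(1+i\ell)p_iX^{k-i}$. By Lemma \ref{key}, the monic polynomial
\[
G(z)=\tP(z+\mu)=\sum_{j=0}^kG_jz^j
\]
is critical. Its coefficient $G_j$ has weight $k-j$. The rings $R$ and $A$ agree in weights at most $k$, so we may regard $G_j$ as an element of $R$.

We first give a lower bound for $\delta$, to be played against Lemma \ref{res}.

\begin{lemma}\label{lower}
The sequence $G_0,\dots,G_{k-2}$ is regular in $R$. If $G_0,\dots,G_{j-1}$ vanish in $H_F$, where $j\le k-1$, then $\delta\ge j(n-k)$. Equality implies that $r=j$ and that the $d_l$ are $k-r+1,\dots,k$.
\end{lemma}

\begin{proof}
At a common zero of $G_0,\dots,G_{k-2}$ we have $\tP=(X-\mu)^{k-1}(X+t)$, where $t=(k-1)\mu-(1+\ell)c_1$. If $1+i\ell\ne0$ for $2\le i\le k$, this determines every $c_i$ from $c_1$.

Suppose instead that $\ell=-1/i$ with $2\le i\le k$. Then the coefficient of $X^{k-i}$ must vanish. That coefficient is
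\[
\binom{k-1}{i-1}\Big(\frac ni\Big)^{i-1}\Big[\frac{(k-i)n}{i^2}-\frac{(k-1)n}{i}-1+\frac1i\Big]c_1^i ,
\]
and the bracket is negative. So $c_1=0$, and only $c_i$ can be nonzero. In both cases the zero set has dimension one, so the sequence is regular.

Order the $d_l$ increasingly. For $i<j$, the elements $G_i,\dots,G_{j-1}$ lie in the ideal generated by those $b_l$ of weight at most $k-i$. By Krull's height theorem there are at least $j-i$ such $b_l$. Thus $r\geq j$, and $d_l\le k-j+l$ for $l\le j$. Pair $d_l$ with the relation of weight $n-j+l$, which belongs to $B$ by Lemma \ref{top}. Each pair contributes at least $n-k$ to $\delta$. Any remaining $d_l$ is at most $n/2$, while every $e_i$ exceeds $n/2$. The bound and the case of equality follow.
\end{proof}

\begin{lemma}\label{notbase}
$G$ does not lie in $A'[z]$.
\end{lemma}

\begin{proof}
Suppose it does. Then $G_{k-1}=(nk\ell-1-\ell)c_1$ vanishes, so $\ell=1/(nk-1)$. Put $\Delta=G(z_0)=\tP(y_0)$, which lies in $A'[1/\alpha]$. Evaluating \eqref{identity} at $X=y_0$ gives
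\begin{equation}\label{aty}
(n-1)\alpha\,Dc_1\cdot\Delta=Dw\cdot(kP-XP')(y_0).
\end{equation}
If $\Delta$ were zero, this would give $P(y_0)=0$, an algebraic relation between $\alpha$ and $\beta$. So $\Delta\ne0$. Being homogeneous, $\Delta$ has finitely many zeros on the smooth curve $\{\alpha=1\}\subset S$.

Let $s_0\in S$ be the point where $\alpha=1$, $\beta=0$, and $P$ has the roots $0,1,\zeta,\dots,\zeta^{k-2}$, with $\zeta=e^{2\pi i/(n-1)}$. Then $\Delta(s_0)=0$ and $c_1(s_0)\ne0$. The functions $\alpha,\beta$ are local coordinates at $s_0$. A root $x$ of $P$ satisfies $\partial x/\partial\beta=1/(nx^{n-1}-1)$ there, so
\[
\partial w/\partial\beta=1-(n-k)\ell\ne0 .
\]
Hence $\alpha,w$ are local coordinates at $s_0$. By flatness, they are also local coordinates on $S'=\operatorname{Spec}(A'\otimes\C)$ at the image of $s_0$.

Let $s\in S$ have the same image in $S'$ as $s_0$. Then $\Delta(s)=0$, and near $s$ the function $\Delta$ is a holomorphic function of $\alpha$ and $w$. So $Dw$ divides $D\Delta$ near $s$. Along the curve $\{\alpha=1\}$, it follows that $Dw$ vanishes at $s$ to smaller order than $\Delta$. By \eqref{aty}, $(kP-XP')(y_0)$ vanishes at $s$, and therefore so does $P(y_0)$. Since $\beta=-(n-1)y_0/n$ at $s$, we get $y_0=0$ or $y_0^{n-1}=1/n$.

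Consider the second case. Choose a valuation $v$ of $\overline\Q$ over a prime dividing $n$. Then $v(\beta)=nv(y_0)<0$, and every root of $X^n-X-\beta$ has valuation $v(y_0)$. Since $v(\ell)=0$, we obtain $v(w(s))=v(\beta)<0$. But $w(s)=w(s_0)=(n-1)\ell c_1(s_0)$ is $v$-integral.

So $\beta(s)=0$, and $w(s)=w(s_0)$ gives $c_1(s)=c_1(s_0)$. Thus $c_1$ is a nonzero constant on this fiber of $S\to S'$, and its trace in $A'$ is nonzero. This is impossible, since the trace has weight $1$.
\end{proof}

\begin{lemma}\label{equality}
We have $n=2k$, and the $d_l$ are $k-r+1,\dots,k$, with $r\le k-1$. The generator $b_1$ of least weight is a multiple of $G_{r-1}$.
\end{lemma}

\begin{proof}
Choose a nonzero component $g=g_u$ of $G$ with $u$ of the largest possible weight, say $k-j$. By Lemma \ref{notbase}, $j\le k-1$. The polynomial $g$ is critical of weight $j$. The coefficients $G_0,\dots,G_{j-1}$ have weights greater than $k-j$, so they vanish in $H_F$.

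If $\Res(G,g)\ne0$, then Lemma \ref{res} gives $\delta\le jk$. Since $n-k\ge k$, equality holds in Lemma \ref{lower}, and all the claims follow. It remains to show that the resultant is nonzero.

Since $A$ is normal, monic factors of $G$ over its fraction field are homogeneous elements of $A[z]$. A proper factor has weight less than $k$, so it does not involve $c_k$. If $\ell\ne-1/k$, then $G$ does involve $c_k$. So $G$ is irreducible, and $\Res(G,g)\neq0$.

Now let $\ell=-1/k$. Then $G=(z+\mu)G^\flat$. The factor $G^\flat$ is irreducible, by the same argument with $c_{k-1}$, or because it is linear when $k=2$. Its coefficient of $z^{k-2}$ is a negative multiple of $c_1$, so $G^\flat\notin A'[z]$. Hence $G^\flat$ does not divide $g$, and $\Res(G^\flat,g)\ne0$.

Put $X=0$ in \eqref{identity} and use $\beta=-P(0)Q(0)$. This gives $k\,Dw=-n\,Q(0)\,Dp_k$. Modulo $Dp_k$, both $DP$ and $\tP$ are divisible by $X$. Cancelling $X$ in \eqref{identity} then shows that $Dp_k$ divides $G^\flat(z_0)$ in $A[1/\alpha]$. So $Q(0)G^\flat$ is critical. As in Lemma \ref{res}, $J$ divides $Q(0)\Res(G^\flat,g)$, and therefore
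\[
\delta\le(n-k)+(k-1)^2 .
\]

Suppose that $\Res(G,g)=0$. Then $g(-\mu)=0$, so $c_1$ has degree at most $k-1$ over the fraction field of $A'$. The ring $A'$ is normal, since $A$ is normal and free over it. Thus $c_1$ satisfies a monic equation of degree at most $k-1$ over $A'$, and hence over $H_B$. As $c_1^{k(n-k)}\ne0$ in $H$, this gives $\delta\ge k(n-k)-(k-2)$. The two bounds imply $n-k<k$, a contradiction.
\end{proof}

\begin{prop}\label{grass}
$\Gr_k(\C^n)$ is connectedwise prime for $2\le k\le n-2$.
\end{prop}

\begin{proof}
By Lemma \ref{equality} we may assume $n=2k$. Write $Q=\sum q_iX^{k-i}$. Taking orthogonal complements gives a self-equivalence of $M$ that interchanges $P$ and $Q$. It carries our fibering to another one, in which $\ell$ is replaced by $-\ell$. Apply Lemma \ref{equality} to both, and put $m=k-r+1\ge2$. We find that
\begin{align*}
\Phi&=\sum_{i\le m}(1+i\ell)\binom{k-i}{r-1}p_i\mu^{m-i},\\
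\Psi&=\sum_{i\le m}(1-i\ell)\binom{k-i}{r-1}q_i\mu^{m-i}
\end{align*}
are both nonzero multiples of $b_1$ in $R$.

If $m\ge4$, the monomial $p_2p_{m-2}$ occurs in $q_m$ but not in $\Phi$. So $m\ell=1$. But then $p_m$ occurs in $\Phi$ and not in $\Psi$.

If $m=3$, use $q_2=c_1^2-p_2$ and $q_3=c_1^3-2c_1p_2-p_3$. Proportionality of the coefficients of $p_3$ and $c_1p_2$ gives $(9-rn)\ell^2=1$. Here $rn=2k(k-2)$ is either $6$ or at least $16$, so there is no rational solution.

If $m=2$, proportionality of the coefficients of $p_2$ and $c_1^2$ gives
\[
1+\ell^2\big(k(k-1)n^2+2(k-1)n-4\big)=0,
\]
which has no real solution.
\end{proof}

\section{Rational Fiberings of Lagrangian Grassmannians}

We now turn to case (L), where $\chi(M)=2^n$. The goal is the following.

\begin{prop}\label{rational}
If $M$ is $\LG(n)$ or $SO(2n+2)/U(n+1)$ with $n\ge3$, then $B$ has the rational cohomology of $S^{2n}$.
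\end{prop}

Lemma \ref{cases} leaves two other possibilities, in which $F$ is a rational projective space. Lemma \ref{vanish} will let us exclude them.

\begin{lemma}\label{cases}
One of the following holds.
\begin{itemize}
\item[i)] $r=1$ and $d_1=n$.
\item[ii)] $n=2^a-1$ with $a\ge3$, and $H_F=\Q[c_1]/(c_1^{n+1})$.
\item[iii)] $n=2^a-2$ with $a\ge4$, $H_F=\Q[c_1]/(c_1^{n+2})$, and $\ell=1/(n-1)$.
\end{itemize}
\end{lemma}

\begin{proof}
The relations $I_j$ with $2j\le n$ have linear terms, so they do not belong to $B$. They express the even $c_i$ as decomposable polynomials in the odd ones. We pass to the quotient $R_0=\Q[c_1,c_3,\dots,c_m]$, where $m$ is the largest odd number not exceeding $n$.

By Lemma \ref{top}, the relations belonging to $B$ are $I_s,\dots,I_n$, where $s=n-r+1>n/2$. The quadratic part of $I_s$ in $R_0$ is $\pm\sum c_ic_{2s-i}$, summed over the odd $i$ with $2s-m\le i\le m$. By Lemma \ref{quad}, each of these $c_i$ is the linear part of a generator of $H_B$. This accounts for all $r$ generators if $n$ is odd. If $n$ is even, it accounts for all but one, whose weight we call $d$.

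Suppose $s<m$, and let $i$ be the odd one of $s-1$ and $s-2$. Then $i\ge2s-m$, so $i$ is the weight of a generator. By Lemma \ref{alg}(a), $i$ divides an integer in $[s,n]$. Hence $2i\le n$. We conclude that
\begin{equation}\label{dich}
s\ge m\qquad\text{or}\qquad s\le n/2+2 .
\end{equation}

\emph{Let $n$ be odd.} If $s=n$, we are in case i). The value $s=(n+1)/2$ would give a generator of weight $1$. So otherwise $s=(n+3)/2<n$, the generators have weights $3,5,\dots,n$, and $H_F=\Q[c_1]/(c_1^{n+1})$. Since $\chi(F)$ divides $2^n$, this is case ii).

\emph{Let $n$ be even.} Let $\xi$ be the derivation $\partial/\partial c_{n-1}$ of $R_0$. It satisfies $\xi c_n=c_1$, and $\xi c_i=0$ for $i<n-1$. We claim that the elements $\xi I_j$ with $n/2<j\le n$ form a regular sequence.

Put $c(t)=1+c_1t+\dots+c_nt^n$. Then
\[
\xi\big(c(t)c(-t)\big)=t^{n-1}\big[(1+c_1t)c(-t)-(1-c_1t)c(t)\big].
\]
So at a common zero of the $\xi I_j$, the polynomial $(1-c_1t)c(t)$ is even. We also have $c(t)c(-t)\equiv1$ modulo $t^{n+2}$. If $c_1=0$, these two facts give $c(t)=1$. If $c_1\ne0$, then $c(t)=(1+c_1t)e(t)$, where $e$ is even of degree at most $n-2$, and
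\[
e(t)\equiv(1-c_1^2t^2)^{-1/2}\pmod{t^{n+2}} .
\]
This fails at the coefficient of $t^n$, and the claim follows.

In $R_0$ the coefficients in \eqref{tri} have weight at most $n-2$, so $\xi$ kills them. Hence the elements $\xi(f_i(b))$ also form a regular sequence. If $r=1$, this shows that $\xi b_1\ne0$, so $d\ge n-1$. As $d$ properly divides $2n$ and $n\ge4$, we get $d=n$, which is case i). From now on assume $r\ge2$.

Suppose $d=n$. The weight of $f_1$ is even and lies strictly between $n$ and $2n$. So each monomial of $f_1$ has at least two factors among the $r-1$ generators of odd weight. These generators and $I_1,\dots,I_{n-r}$ have a common nonzero zero in $\C^n$. The same remark about monomials applies to $f_2,\dots,f_{r-1}$, so this point lies in $V_{n-1}$. The differential of $f_1(b)$ vanishes there, contrary to Lemma \ref{smooth}.

Thus $d<n$. We can then choose the generators so that just one of them, say $y$, has a lift involving $c_{n-1}$, and so that $\xi(f_i(b))=(\partial f_i/\partial y)(b)$. Since $R_0$ is free over $\Q[b]$, the $\partial f_i/\partial y$ form a system of parameters of $\Q[y_1,\dots,y_r]$. Their weights are $2s-m,2s-m+2,\dots,n+1$. So the quotient has dimension $(n+1)/d$. Hence $d$ divides $n+1$; in particular, $d$ is odd and at least $3$.

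By \eqref{dich} there are three cases.
\begin{itemize}
\item If $s=n-1$, then $\chi(B)=4n/d$ is not an integer.
\item If $s=n/2+1$, then $\chi(F)=d$ does not divide $2^n$.
\item If $s=n/2+2$, then $H_F$ is the quotient of $\Q[c_1,c_3]$ by relations of weights $d$ and $n+2$, so $\chi(F)=d(n+2)/3$.
\end{itemize}
Only the last case can occur, and it forces $d=3$ and $n+2=2^a$. Since $3$ divides $n+1$, we have $a\ge4$. The relation of weight $n+2$ contains no pure power of $c_3$, so the relation of weight $3$ involves $c_3$. Thus $H_F=\Q[c_1]/(c_1^{n+2})$.

Finally, $f_r(b)=I_n-(n-1)\ell c_1^2I_{n-1}+\cdots$, where the omitted terms are killed by $\xi^2$. So $\xi^2(f_r(b))=2(1-(n-1)\ell)c_1^2$. This is also a polynomial of weight $2$ in the $b_l$, and hence it is zero.
\end{proof}

In case (L) we have $\tP=\sum(-1)^i\tc_iX^{n+1-i}$, where
\[
\tc_i=c_i-(i-1)\ell c_1c_{i-1}.
\]
By Lemma \ref{key}, the even and odd parts of $\tP$ give critical polynomials
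\[
G^{ev}=\sum_i\tc_{2i}(z+\mu)^{\lceil n/2\rceil-i},\qquad
G^{od}=\sum_i\tc_{2i+1}(z+\mu)^{\lfloor n/2\rfloor-i}.
\]
Both have weight at most $n+1$.

\begin{lemma}\label{vanish}
If $i<\delta/(n+1)$, the coefficients of $z^i$ in $G^{ev}$ and $G^{od}$ vanish in $H_F$.
\end{lemma}

\begin{proof}
We first check that $G^{ev}$ and $G^{od}$ have no common root in an extension of the fraction field of $A$. Such a root would give a factor $X^2-\eta$ of $\tP$. This factor would also divide
\[
\tP(X)Q(X)+(-1)^n\tP(-X)P(X)=-2(n-1)\ell c_1\alpha\,(X^2-y_0).
\]
If $\ell\ne0$, then $\eta=y_0$, and \eqref{identity} shows that $X^2-\eta$ divides $nP-XP'$. So for every value of $\ell$, the factor divides $XP$. This is impossible, because the roots of $P(X)P(-X)$ are distinct and nonzero.

Let $j$ be the least index at which one of the two coefficients is nonzero in $H_F$. It exists because $G^{ev}$ is monic. That coefficient involves some basis element $u$ of its own weight. The corresponding component $g$ has weight $2j$ and, up to a scalar, is monic of degree $j$.

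For a suitable $t\in\Q$, the polynomial $G^{ev}+tG^{od}$ has no root in common with $g$. Then $\Res(g,G^{ev}+tG^{od})$ is a nonzero multiple of $J$, and all its terms have weight at most $j(n+1)$. Thus $\delta\le j(n+1)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rational}]
We must exclude cases ii) and iii) of Lemma \ref{cases}. In both, $H_F$ is a truncated polynomial ring on $c_1$. In weights below the truncation we may therefore set $c_1=1$ and regard the $c_i$ as rational numbers. Then $\mu=n\ell$, and the relations $I_1$ and $I_2$ give
\[
c_2=\tfrac12,\qquad c_4=c_3-\tfrac18 .
\]
Hence
\[
\tc_2=\tfrac12-\ell,\qquad \tc_3=c_3-\ell,\qquad \tc_4=(1-3\ell)c_3-\tfrac18 .
\]

In case ii) write $n=2h+1$. Here $\delta=n(n-1)/2>(h-1)(n+1)$. In case iii) write $n=2h+2$. Here $\delta=h(n+1)$. In both cases Lemma \ref{vanish} applies to all $i\le h-1$. The coefficient of $z^{h-1}$ in $G^{ev}$ gives
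\begin{equation}\label{four}
\tc_4+h\mu\tc_2+\binom{h+1}2\mu^2=0 .
\end{equation}

In case ii), the same coefficient of $G^{od}$ gives $\tc_3+h\mu=0$, so $c_3=(1-hn)\ell$. Equation \eqref{four} becomes
\[
\Big(\binom{h+1}2n^2+2hn-3\Big)\ell^2+\Big(1-\frac{hn}2\Big)\ell-\frac18=0 .
\]
Its discriminant is $(hn^3-2)/4$. Since $h\equiv n\equiv3$ modulo $4$, we have $hn^3-2\equiv3$ modulo $4$. So there is no rational root.

In case iii), let $v$ be the $2$-adic valuation. The number $\ell=1/(n-1)$ is a unit, $v(\mu)=1$, $h$ is even, and $v(1-3\ell)=v(n-4)=1$. By \eqref{four}, $v(\tc_4)\ge0$. Hence $v(c_3)=v(c_4)=-4$. The coefficients of $z^{h-1}$ in $G^{od}$ and of $z^{h-2}$ in $G^{ev}$ give
\begin{gather*}
\tc_5+h\mu\tc_3+\binom{h+1}2\mu^2=0,\\
\tc_6+(h-1)\mu\tc_4+\binom h2\mu^2\tc_2+\binom{h+1}3\mu^3=0 .
\end{gather*}
So $v(\tc_5)\ge-2$ and $v(\tc_6)\ge0$. Therefore $c_5=\tc_5+4\ell c_4$ and $c_6=\tc_6+5\ell c_5$ have valuation at least $-2$. Now consider the relation
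\[
I_3=c_3^2-2c_2c_4+2c_5-2c_6=0 .
\]
Its first term has valuation $-8$, and the others have valuation at least $-4$. This is a contradiction.
\end{proof}

\section{The Prime Two}

It remains to distinguish $\LG(n)$ from the spinor variety. The difficulty is that $B$ may have $2$-torsion, so the mod $2$ Serre spectral sequence need not collapse.

In this section $M=\LG(n)$. We use ordinary degrees, and coefficients are $\F$ unless we say otherwise. Recall that $H^*(E;\Z)=\Z[c_1,\dots,c_n]/(I_1,\dots,I_n)$, where the $c_i$ are the Chern classes of the tautological bundle. Thus $c_1^2=2c_2$ integrally, and
\[
H^*(E)=\F[c_1,\dots,c_n]/(c_1^2,\dots,c_n^2).
\]
We first deduce the result from Lemma \ref{even}, whose proof occupies the rest of the section.

\begin{prop}\label{two}
For $n\ge2$, no compact fibering of $\LG(n)$ has a base with the rational cohomology of $S^{2n}$.
\end{prop}

\begin{proof}
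Suppose there is one. By Lemma \ref{basic}(b), $H^*(B)$ vanishes above degree $2n$. By Lemma \ref{even}, the image of $p^*$ contains an indecomposable class.

We claim that it contains one of degree at least $4$. Suppose that $p^*y=c_1$. Since $B$ is simply connected and $H^*(F)$ is even, the Serre spectral sequence shows that $p^*$ is injective in degree $4$. So $y^2=0$. The Pontryagin square of $y$, in $H^4(B;\Z/4)$, reduces to $y^2$. It is therefore the image of a class $y'\in H^4(B)$ under the inclusion $\Z/2\to\Z/4$. Its pullback is the reduction of the integral class $c_1^2=2c_2$. Since $E$ is torsion free, $p^*y'=c_2$. This proves the claim.

Now let $i\ge2$ be the largest index for which the image of $p^*$ contains a class $x$ equal to $c_i$ modulo decomposables. All squares of classes of positive degree vanish in $H^*(E)$. So by the Cartan formula, $Sq^{2i-2}$ kills the decomposables of degree $2i$. Wu's formula then gives
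\[
Sq^{2i-2}x=c_{i-1}c_i+c_{i-2}c_{i+1}+\dots+c_1c_{2i-2}+c_{2i-1},
\]
where $c_j=0$ for $j>n$. This class is nonzero and lies in the image of $p^*$, so $2i-1\le n$. But then it is indecomposable, contrary to the choice of $i$.
\end{proof}

\begin{lemma}\label{loops}
The Pontryagin ring $H_*(\Omega E)$ is a commutative polynomial algebra on generators of degrees $1,3,\dots,2n-1$.
\end{lemma}

\begin{proof}
By Bott periodicity $\Omega(Sp/U)\simeq U/O$, and its Pontryagin ring is polynomial on one generator in each odd degree \cite{Car}. The map $\LG(n)\to Sp/U$ is $(2n+1)$-connected. So the image of $H_*(\Omega E)$ contains the polynomial algebra on the first $n$ generators. On the other hand, the Eilenberg--Moore spectral sequence bounds the Poincar\'e series of $\Omega E$ by that of $\Tor_{H^*(E)}(\F,\F)$, which is $\prod_{i\le n}(1-t^{2i-1})^{-1}$. Hence $H_*(\Omega E)$ maps isomorphically onto that subalgebra.
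\end{proof}

\begin{lemma}\label{even}
For any nontrivial compact fibering of $\LG(n)$, the homology $H_*(F)$ lies in even degrees, and the image of $p^*$ contains an indecomposable class.
\end{lemma}

\begin{proof}
Put $T=H_*(\Omega E)$ and $U=H_*(\Omega B)$. Let $\overline T$ be the image of $T\to U$, and let $K\subset T$ be its Hopf kernel. By Milnor and Moore \cite{MM}, $U$ is free over $\overline T$, and $T$ is free over $K$ with $\overline T=T\otimes_K\F$. By Lemma \ref{loops} and Borel's structure theorem, $K$ is polynomial on finitely many generators, say of degrees $k_i$.

The Serre spectral sequence of the principal fibration $\Omega E\to\Omega B\to F$ consists of $T$-modules, and its $E^2$ term is finitely generated. Since $T$ is noetherian, $U$ is finitely generated over $T$. So $C=U\otimes_{\overline T}\F$ is finite dimensional.

We next determine the form of the Poincar\'e series $C(t)$. Let $N$ be a connected commutative Hopf algebra of finite type over $\F$. By Borel's theorem, $N$ is a tensor product of algebras $\F[x]$ and $\F[x]/(x^{2^h})$. Hence its Poincar\'e series is $\prod_j(1+t^j)^{m_j(N)}$. Here $m_j(N)$ is the sum, over $a\ge0$, of the dimension in degree $j$ of the indecomposables of the subalgebra of $2^a$-th powers. These numbers can only decrease under a surjection. Applying this to the surjection dual to $\overline T\subset U$ gives
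\[
C(t)=\prod_j(1+t^j)^{n_j},\qquad n_j\ge0 .
\]
The product is finite, because $C$ is finite dimensional.

The space $F$ is the homotopy orbit space of $\Omega E$ acting on $\Omega B$. So the bar spectral sequence \cite{RS} converges to $H_*(F)$ from
\[
\Tor^T(U,\F)\cong C\otimes\Tor^K(\F,\F).
\]
In total degree, this has Poincar\'e polynomial $\prod_j(1+t^j)^{n_j}\prod_i(1+t^{k_i+1})$. Its value at $t=-1$ is $\chi(F)$, which is nonzero. So every exponent of $t$ that occurs is even. Thus both $C$ and $H_*(F)$ lie in even degrees.

Let $q$ be the least positive degree with $H^q(B)\ne0$. Suppose $q$ is odd. Since $H_B$ is even, $H_q(B;\Z)$ is then a finite group of even order. So there is a torsion class in $H^{q+1}(B;\Z)$ with nonzero reduction mod $2$. It pulls back to zero, because $E$ is torsion free. But a Serre differential into $H^{q+1}(B)$ can only come from $H^q(F)$, which is zero. This contradiction shows that $q$ is even.

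It follows that $C_{q-1}=0$. As $q-1$ is the least positive degree of $U$, the map $T_{q-1}\to U_{q-1}$ is onto. Dually, the composite
\[
H^q(B)\cong H^{q-1}(\Omega B)\to H^{q-1}(\Omega E)
\]
is injective. It equals $p^*$ followed by the cohomology suspension, and the suspension kills decomposables. So every nonzero class in $H^q(B)$ pulls back to an indecomposable class.
\end{proof}

\end{document}
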